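\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathcal P_2(\R^d)}
\newcommand{\lift}{\phi^{\#}}
\newcommand{\eps}{\varepsilon}
\newcommand{\law}{\operatorname{law}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Higher order schemes for nonsmooth energies]
{Second and Higher Order Convergence Rates for Wasserstein Gradient Flow
Schemes with Nonsmooth Energies}
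\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu and Jacobs proved that a Lagrangian trapezoidal scheme for Wasserstein
gradient flows is second order accurate when the lifted energy is $C^{1,1}$.
This excludes the entropy and the porous medium energy. We prove second order
convergence of the same scheme for every lower semicontinuous energy that is
$\lambda$-convex along generalized geodesics, assuming regularity only of the
exact solution. If the initial slope is merely finite, the scheme is first
order accurate, and for convex energies we find the sharp constant. We then
show that JKO steps combined by deferred correction converge at any prescribed
order, under a one-sided condition on the velocity and smoothness of the
trajectories in time. For Fokker--Planck equations with smooth bounded forces,
$N$ JKO steps achieve an error $O(N^{-p})$ for any given $p$, uniformly over all
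initial data with finite second moment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The gradient flow of an energy $\phi:\PP\to(-\infty,+\infty]$ in the metric
$W_2$ is formally the equation
\begin{equation}\label{pde}
\partial_t\rho-\nabla\cdot\Bigl(\rho\,\nabla\frac{\delta\phi}{\delta\rho}(\rho)\Bigr)=0,
\qquad \rho|_{t=0}=\rho_0 .
\end{equation}
Its basic examples are the Fokker--Planck and porous medium equations, and its
basic discretization is the first order JKO scheme \cite{JKO}. Chu and Jacobs
\cite{CJ} obtained a second order scheme by writing $\rho_t=X(t)_\#\rho_0$ and
applying the trapezoidal rule to the gradient flow of the lifted energy
$\lift(\xi):=\phi(\law\xi)$ in a Hilbert space $\HH$ of random variables. Their
$O(\tau^2)$ estimate requires $\nabla\lift$ to be Lipschitz. Their $O(\tau)$
estimate requires $\lift$ to be differentiable and $\lambda$-convex. The lifts
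of the entropy and of the porous medium energy have none of these properties.
Our purpose is to prove second and higher order rates that cover these energies.

The scheme of \cite{CJ} makes sense without a gradient if the velocity is
carried along as an unknown. Given $X_0,G_0\in\HH$ and $\tau>0$, let
\begin{equation}\label{scheme}
\begin{cases}
X_{n+1}\in\operatorname*{arg\,min}\limits_{\xi\in\HH}
\Bigl[\frac12\bigl(\lift(\xi)+\langle G_n,\xi\rangle\bigr)
+\frac1{2\tau}\|\xi-X_n\|^2\Bigr],\\[8pt]
G_{n+1}:=\frac2\tau(X_n-X_{n+1})-G_n,\qquad \rho^\tau_n:=\law X_n .
\end{cases}
\end{equation}
If $\lift$ is differentiable and $G_0=\nabla\lift(X_0)$, then
$G_n=\nabla\lift(X_n)$ for all $n$, and \eqref{scheme} is the scheme of
\cite{CJ}. Each step costs one JKO minimization.

\subsection{Background and previous results}

For energies that are convex along generalized geodesics, the error of the JKO
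scheme is at most $\tau|\partial\phi|(\rho_0)/\sqrt2$, where $|\partial\phi|$
is the metric slope \cite[Chapter~4]{AGS}. Variants that are formally of second
order appear in \cite{LT,MP,CCWW,GNT}. Matthes and Plazotta \cite{MP} proved the
rate $O(\sqrt\tau)$ for their BDF2 scheme. Gallou\"et, Natale and Todeschi
\cite{GNT} proved convergence of another BDF2 scheme. They also wrote the
midpoint rule of \cite{LT} as a JKO step followed by an extrapolation, which is
the recursion satisfied by $X_n-\frac\tau2G_n$ in \eqref{scheme}. Halmos and
Hanin \cite{HH} study the JKO scheme to second order, by comparing it with a
modified flow. We know of no earlier rate beyond first order for a scheme of JKO
type applied to the entropy in dimension $d\ge2$.

In a Hilbert space, error bounds that do not involve the Lipschitz constant of
the gradient are classical. See Kraaijevanger \cite{Kr} for the trapezoidal
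rule, and \cite{Za,FHL} for the defect correction methods that we adapt below.
Hilbert space arguments apply to \eqref{pde} when the lift is convex
\cite{CSS}. Internal energies, however, cannot even be approximated by energies
with convex lifts \cite{DFN}.

The obstacle is stability. Hilbert space proofs use that proximal maps are
nonexpansive, and for the JKO map this is an open problem \cite{AGS,CC,DFN}. The
general substitutes are a contraction up to additive errors \cite{AGS,CC} and a
local $\frac12$-H\"older bound \cite{DFN}. Neither can propagate an error of
size $\tau^2$. Lipschitz bounds are known in special cases, for instance when
one of the two measures is a minimizer \cite{CC}, or is close to a minimizer or
to a Dirac mass \cite{DFN}. We prove a bound of this kind along the exact
solution.

\subsection{Main results}

The following is our only assumption on the energy.

\begin{assumption}[Energy]\label{A1}
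The functional $\phi$ is proper, lower semicontinuous for $W_2$, and
$\lambda$-convex along generalized geodesics (Definition~\ref{gg}) for some
$\lambda\le0$.
\end{assumption}

An energy with a positive modulus of convexity satisfies this with $\lambda=0$.
Our remaining hypotheses concern the exact solution. Given a curve
$X:[0,T]\to L^2(\R^d;\rho_0)$, we call $Z(t)=X(t,\zeta)$ a \emph{copy} of $X$
whenever $\zeta$ is a random variable with law $\rho_0$.

\begin{assumption}[Solution]\label{A2}
We have $\rho_t=X(t)_\#\rho_0$, where $X\in C^1([0,T];L^2(\R^d;\rho_0))$ and
$X(0)=\mathrm{Id}$. There is $L>0$, with $L\ge2|\lambda|$, such that for all
$t\in(0,T]$, all copies $Z$ and all $\xi\in\HH$,
\begin{equation}\label{H}
\lift(\xi)\ge\lift(Z(t))-\langle\dot Z(t),\xi-Z(t)\rangle-\frac L2\|\xi-Z(t)\|^2 .
\end{equation}
\end{assumption}

Thus $X$ is a Lagrangian solution of \eqref{pde}, and the lift is semiconvex
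\emph{at the points of that solution}. This is a one-sided condition: for the
entropy it follows from $\nabla^2\log\rho_t\ge-L$. For the trapezoidal scheme we
also ask that any two copies satisfy
\begin{equation}\label{Lip}
\|\dot Z(t)-\dot{\tilde Z}(t)\|\le L\|Z(t)-\tilde Z(t)\|,\qquad t\in(0,T].
\end{equation}
Both \eqref{H} and \eqref{Lip} hold as soon as the velocity field of the exact
solution is a Lipschitz gradient (Lemma~\ref{lipgrad}).

\begin{theorem}[$O(\tau^2)$ convergence]\label{T2}
Suppose that Assumptions~\ref{A1} and~\ref{A2} and condition \eqref{Lip} hold,
and that $X\in C^{2,\alpha}([0,T];L^2(\R^d;\rho_0))$ for some $\alpha\in(0,1]$.
Let $\tau L\le\frac12$ and let $Z$ be any copy of $X$. Then for $n\tau\le T$ the
scheme \eqref{scheme} satisfies
\[
W_2(\rho_n^\tau,\rho_{n\tau})\le e^{3LT}\Bigl(\|X_0-Z(0)\|
+\frac\tau2\|G_0+\dot Z(0)\|+\frac T4[\ddot X]_{\alpha}\,\tau^{1+\alpha}\Bigr),
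\]
where $[\,\cdot\,]_\alpha$ is the H\"older seminorm in time. In particular, with
exact initial data and $\alpha=1$, the error is $O(\tau^2)$.
\end{theorem}

For atomless $\rho_0$, this contains the Wasserstein rate of
\cite[Theorem~1.1]{CJ}, with the same regularity in time. It also applies to
smooth positive solutions of diffusion and aggregation equations on convex
domains, and to Barenblatt solutions (Section~\ref{examples}). When no
regularity is available, we have the following.

\begin{theorem}[$O(\tau)$ convergence]\label{T1}
Suppose that Assumption~\ref{A1} holds and $\tau|\lambda|\le\frac12$. Let
$\law X_0=\rho_0$, let $G_0$ be a subgradient at $X_0$ (Definition~\ref{sub}),
and let $\rho_t$ be the gradient flow starting from $\rho_0$. Then for all $n$,
\[
W_2(\rho^\tau_n,\rho_{n\tau})\le
\begin{cases}
\frac\tau2\bigl(\|G_0\|^2-\|G_n\|^2\bigr)^{1/2},&\lambda=0,\\[4pt]
2\tau e^{4|\lambda|n\tau}\|G_0\|,&\lambda<0 .
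\end{cases}
\]
If $|\partial\phi|(\rho_0)<\infty$, one can take
$\|G_0\|=|\partial\phi|(\rho_0)$. The constant $\frac12$ is optimal.
\end{theorem}

This removes both differentiability and convexity of the lift from the
Wasserstein estimate in \cite[Theorem~1.5]{CJ}. The proof also confirms the
expectation in \cite[Remark~1.2]{CJ} that lower semicontinuity can replace
differentiability in the estimate for the maps (Remark~\ref{hilbert}).

Chu and Jacobs also expect that schemes of every order exist for smooth
energies. We construct such schemes for all energies satisfying
Assumption~\ref{A1}. They use only JKO steps and linear combinations of stored
iterates, and they do not need \eqref{Lip}.

\begin{theorem}[Convergence of arbitrary order]\label{Tp}
Let $k\ge2$. Suppose that Assumptions~\ref{A1} and~\ref{A2} hold on $[0,2T]$,
and that $X$ is $C^{k-1,1}$ in time there, with $\|\dot X\|\le B_1$ and
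$\|X^{(k)}\|\le B_k$. Starting from $X_0$, apply Definition~\ref{dc} on $J$
consecutive windows of length $T/J$, with $M=(k-1)J^2$. This takes
$N=k(k-1)J^3$ JKO steps. If $J\ge\max\{J_k,LT\}$, then the law $\rho^N$ of the
output satisfies
\[
W_2(\rho^N,\rho_T)\le C_k\,e^{|\lambda|T}
\Bigl(W_2(\law X_0,\rho_0)+\bigl(B_1T+B_kT^k\bigr)N^{-(k+1)/3}\Bigr).
\]
The constants $J_k$ and $C_k$ depend only on $k$.
\end{theorem}

The constant $L$ does not enter this bound. That allows us to handle an initial
layer, and to obtain a result with no hypothesis on the solution.

\begin{corollary}[Fokker--Planck equations with arbitrary data]\label{FP}
Let $V,W\in C^\infty(\R^d)$ have bounded derivatives of every positive order,
with $W$ even, and let
\[
\phi(\rho)=\int\rho\log\rho+\int V\,d\rho+\frac12\iint W(x-y)\,d\rho(x)\,d\rho(y).
\]
For every integer $p\ge1$ and every $T>0$ there is a constant $C=C(p,T,d,V,W)$
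with the following property. For every $\rho_0\in\PP$ and every $N\ge C$, the
scheme of Definition~\ref{dc} on geometrically graded windows uses at most $N$
JKO steps and gives
\[
W_2(\rho^N,\rho_T)\le CN^{-p}.
\]
\end{corollary}

Theorems~\ref{T2} and~\ref{Tp} rest on Lemma~\ref{key}. It shows that the
subdifferential of the lift is monotone relative to the exact solution, up to
the amount by which a coupling fails to be optimal. That loss is recovered by
passing to an optimal coupling. We therefore compare the scheme with a new copy
of the exact flow at every step.

\begin{remark}[What is not proved]
Theorem~\ref{T2} estimates the laws, whereas \cite{CJ} also estimates the maps
in its smooth setting. We do not know whether \eqref{Lip} can be dropped from
Theorem~\ref{T2}, or whether regularity in time alone, without \eqref{H}, gives
a rate beyond first order. Theorem~\ref{Tp} uses $3p-1$ time derivatives to
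reach order $p$, and we do not claim that this number is optimal.
\end{remark}

Section~\ref{prelim} collects facts about the JKO step, and
Section~\ref{stability} proves stability of \eqref{scheme}. Theorem~\ref{T2} is
proved in Section~\ref{second} and Theorem~\ref{T1} in Section~\ref{first}.
Section~\ref{higher} proves Theorem~\ref{Tp} and Corollary~\ref{FP}.

\section{Preliminaries on the lifted energy}\label{prelim}

\subsection{Notation}

Let $\HH=L^2(\Omega;\R^d)$ for a probability space $\Omega$, with norm
$\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. We write
$\xi\sim\nu$ if $\law\xi=\nu$. A random variable in an argument of $W_2$ stands
for its law, so $W_2(\xi,\eta)\le\|\xi-\eta\|$. If equality holds, then $\xi$
and $\eta$ are \emph{optimally coupled}. We write $D(\phi)=\{\phi<\infty\}$.

An optimal plan may split mass. We therefore enlarge $\Omega$ by an independent
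uniform variable whenever necessary, and ``for all $\xi\in\HH$'' includes such
enlargements. (See \cite{FKS} for minimizing movements on one large space.) By
the gluing lemma, any random variable can then be optimally coupled with one of
any prescribed law in $\PP$. Likewise, for any $\xi$ and $t$ there is a copy $Z$
with $Z(t)$ optimally coupled with $\xi$.

\subsection{Convexity and gradient flows}

\begin{definition}\label{gg}
The energy $\phi$ is \emph{$\lambda$-convex along generalized geodesics} if, for
all $\mu\in\PP$ and $\nu_0,\nu_1\in D(\phi)$, there are $Y\sim\mu$ and
$\xi_i\sim\nu_i$, with each $\xi_i$ optimally coupled with $Y$, such that for
$s\in[0,1]$
\[
\lift((1-s)\xi_0+s\xi_1)\le(1-s)\phi(\nu_0)+s\phi(\nu_1)
-\frac\lambda2s(1-s)\|\xi_0-\xi_1\|^2 .
\]
\end{definition}

The base $\mu$ is arbitrary, as in \cite{DFN}. The definition covers sums of an
internal energy satisfying McCann's condition and semiconvex potential and
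interaction energies, possibly restricted to measures on a closed convex set.
See \cite[Section~9.3]{AGS} and \cite[Section~1]{DFN}.

Under Assumption~\ref{A1}, every $\rho_0\in\overline{D(\phi)}$ is the starting
point of a unique gradient flow. It is characterized by the evolution
variational inequality (EVI)
\begin{equation}\label{EVI}
\frac12\frac d{dt}W_2^2(\rho_t,\nu)+\frac\lambda2W_2^2(\rho_t,\nu)
\le\phi(\nu)-\phi(\rho_t)\qquad\text{for all $\nu\in D(\phi)$ and a.e.\ $t>0$},
\end{equation}
and its metric speed is at most $e^{|\lambda|t}|\partial\phi|(\rho_0)$
\cite[Theorems 2.4.15, 4.0.4 and 11.2.1]{AGS}.

\begin{definition}\label{sub}
We call $G\in\HH$ a \emph{subgradient at} $\xi$ if $\lift(\xi)<\infty$ and, for
every $\nu\in D(\phi)$, there is $\eta\sim\nu$ optimally coupled with $\xi$ such
that
\begin{equation}\label{subineq}
\phi(\nu)\ge\lift(\xi)+\langle G,\eta-\xi\rangle+\frac\lambda2\|\eta-\xi\|^2 .
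\end{equation}
\end{definition}

Every subgradient satisfies $\|G\|\ge|\partial\phi|(\law\xi)$. If the slope is
finite, some subgradient gives equality \cite[Section~10.3]{AGS}.

\subsection{Proximal points}

A \emph{proximal point of $Y$ with step $h$} is a minimizer over $\HH$ of
$\lift(\xi)+\frac1{2h}\|\xi-Y\|^2$. Equivalently, $\xi$ is optimally coupled
with $Y$ and its law minimizes the JKO functional
$\Psi(\nu)=\phi(\nu)+\frac1{2h}W_2^2(\nu,Y)$. The next lemma is essentially
\cite[Theorem~4.1.2]{AGS}. We include the proof because the law of $Y$ may lie
outside $\overline{D(\phi)}$.

\begin{lemma}\label{prox}
Suppose that Assumption~\ref{A1} holds and $h|\lambda|<1$. Every $Y\in\HH$ has a
proximal point $\xi$, whose law is unique. Set $G=(Y-\xi)/h$. For all
$\nu\in D(\phi)$ and $\eta\in\HH$,
\begin{gather}
(1+\lambda h)W_2^2(\xi,\nu)+h^2\|G\|^2
\le W_2^2(Y,\nu)+2h\bigl(\phi(\nu)-\lift(\xi)\bigr),\label{jko}\\
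\lift(\eta)\ge\lift(\xi)+\langle G,\eta-\xi\rangle+\frac\lambda2W_2^2(\eta,\xi)
-\frac1{2h}\Bigl(\|\eta-\xi\|^2-W_2^2(\eta,\xi)\Bigr).\label{defect}
\end{gather}
In particular, $G$ is a subgradient at $\xi$.
\end{lemma}

\begin{proof}
Let $c=\lambda+1/h>0$. Apply Definition~\ref{gg} with $\mu=\law Y$, and set
$\nu_s=\law((1-s)\xi_0+s\xi_1)$ and $D=\|\xi_0-\xi_1\|\ge W_2(\nu_0,\nu_1)$.
Then $W_2(\nu_s,\nu_0)\le sD$ and
\begin{equation}\label{Psi}
\Psi(\nu_s)\le(1-s)\Psi(\nu_0)+s\Psi(\nu_1)-\frac c2s(1-s)D^2 .
\end{equation}
Fix $\nu_0\in D(\phi)$. By lower semicontinuity, $\Psi\ge\Psi(\nu_0)-1$ on a
closed ball of some radius $2r$ about $\nu_0$. For $\nu_1$ outside this ball,
the choice $s=r/D$ gives $\Psi(\nu_1)\ge\Psi(\nu_0)-D/r+cD^2/4$. Hence $\Psi$ is
bounded below. By \eqref{Psi} with $s=\frac12$, minimizing sequences are Cauchy,
so there is a unique minimizer. Taking it as $\nu_0$ and letting $s\downarrow0$
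gives \eqref{jko}. Finally, \eqref{defect} follows from \eqref{jko} and
\[
W_2^2(Y,\eta)\le\|Y-\eta\|^2=h^2\|G\|^2-2h\langle G,\eta-\xi\rangle+\|\eta-\xi\|^2 .
\qedhere
\]
\end{proof}

\section{The trapezoidal scheme: well-posedness and numerical stability}
\label{stability}

In Sections~\ref{stability} to~\ref{first} we write
\[
h=\tau/2,\qquad t_n=n\tau,\qquad\phi_n=\lift(X_n),\qquad g_n=h\|G_n\| .
\]
Completing the square in \eqref{scheme} shows that $X_{n+1}$ is a proximal
point, with step $h$, of
\begin{equation}\label{Y}
Y_n:=X_n-hG_n=X_{n+1}+hG_{n+1}.
\end{equation}
By Lemma~\ref{prox}, the scheme is well defined for $h|\lambda|<1$, and $G_n$ is
a subgradient at $X_n$ for $n\ge1$. If several optimal couplings are available,
any of them may be used. The basic stability estimates of \cite{CJ} remain true
in this generality.

\begin{lemma}[Energy and gradient estimates]\label{stab}
Suppose that Assumption~\ref{A1} holds, $h|\lambda|<1$, and $G_0$ is a
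subgradient at $X_0$. Then
\[
\phi_{n+1}+\frac\tau4\|G_{n+1}\|^2\le\phi_n+\frac\tau4\|G_n\|^2,
\qquad
\|G_{n+1}\|\le\frac{1+h|\lambda|}{1-h|\lambda|}\|G_n\| .
\]
\end{lemma}

\begin{proof}
The first inequality follows by testing the proximal problem with $X_n$. For the
second, take $\eta\sim\rho^\tau_{n+1}$ as in Definition~\ref{sub} for
$(X_n,G_n)$, and put $D=\|\eta-X_n\|=W_2(\rho_n^\tau,\rho^\tau_{n+1})$. By
\eqref{jko} with $\nu=\rho_n^\tau$, followed by \eqref{subineq},
\[
(1+\lambda h)D^2+g_{n+1}^2\le g_n^2+2h(\phi_n-\phi_{n+1})
\le g_n^2-2h\langle G_n,\eta-X_n\rangle-\lambda hD^2 .
\]
On the other hand,
\[
g_{n+1}^2=W_2^2(Y_n,\eta)\le\|\eta-Y_n\|^2
=D^2+2h\langle G_n,\eta-X_n\rangle+g_n^2 .
\]
Adding the two gives $g_{n+1}^2-g_n^2\le h|\lambda|D^2$. Since
$D\le g_n+g_{n+1}$, we obtain $g_{n+1}-g_n\le h|\lambda|(g_n+g_{n+1})$.
\end{proof}

\section{\texorpdfstring{$O(\tau^2)$}{Second order} convergence via changes of
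coupling}\label{second}

We first compare a single proximal step, of any size $h$, with the exact
solution.

\begin{lemma}[Comparison with the exact solution]\label{key}
Suppose that Assumptions~\ref{A1} and~\ref{A2} hold, $t\in(0,T]$, and
$\kappa:=hL\le\frac14$. Let $\xi$ be a proximal point of $Y$ with step $h$, and
let $G=(Y-\xi)/h$ and $w=W_2(\xi,\rho_t)$. For any copy $Z$, set
\[
\eps=\xi-Z(t),\qquad\delta=h\bigl(G+\dot Z(t)\bigr),\qquad
a=\|\eps+\delta\|=\bigl\|Y-Z(t)+h\dot Z(t)\bigr\| .
\]
Then
\begin{gather}
2\langle\eps,\delta\rangle\ge2\lambda hw^2-(1+\kappa)\bigl(\|\eps\|^2-w^2\bigr),
\label{mono}\\
\bigl(w^2+\|\delta\|^2\bigr)^{1/2}\le\frac{1+\kappa}{1-\kappa}\,a,
\qquad\|\eps\|\le\frac{2a}{1-\kappa},\label{firm}\\
w^2+\tfrac14\|\delta\|^2\le e^{2|\lambda|h+4\kappa^2}a^2 .\label{sharp}
\end{gather}
\end{lemma}

\begin{proof}
Condition \eqref{H} says that $Z(t)$ is a proximal point of $Z(t)-\dot Z(t)/L$
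with step $1/L$. So \eqref{defect} applies both at $\xi$ and at $Z(t)$. With
$\Delta=\|\eps\|^2-w^2$, it gives
\begin{align*}
\phi(\rho_t)&\ge\lift(\xi)-\langle G,\eps\rangle+\tfrac\lambda2w^2-\tfrac1{2h}\Delta,\\
\lift(\xi)&\ge\phi(\rho_t)-\langle\dot Z(t),\eps\rangle+\tfrac\lambda2w^2-\tfrac L2\Delta .
\end{align*}
Both energies are finite. Adding and multiplying by $2h$ proves \eqref{mono}.

Write $u=\|\delta\|$ and $\beta=1+\kappa+2\lambda h$. Since $L\ge2|\lambda|$, we
have $1\le\beta\le\frac54$. Insert \eqref{mono} into
$a^2=\|\eps\|^2+2\langle\eps,\delta\rangle+u^2$ and use $\|\eps\|\le a+u$. This
yields
\begin{equation}\label{star}
\beta w^2+u^2\le a^2+\kappa\|\eps\|^2\le a^2+\kappa(a+u)^2 .
\end{equation}
Dropping the first term gives $u-a\le\kappa(a+u)$, that is,
$a+u\le2a/(1-\kappa)$. Substituting this into \eqref{star} proves \eqref{firm}.

Finally, $2\kappa au\le4\kappa^2a^2+u^2/4$ and $\kappa u^2\le u^2/4$. So
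\eqref{star} also gives
\[
\beta w^2+\tfrac12u^2\le(1+\kappa+4\kappa^2)a^2
=\bigl(\beta+2|\lambda|h+4\kappa^2\bigr)a^2 .
\]
Dividing by $\beta$ proves \eqref{sharp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Here $h=\tau/2$ and $\kappa=hL\le\frac14$. Let $Z^0=Z$. For $n\ge1$, let $Z^n$
be a copy with $Z^n(t_n)$ optimally coupled with $X_n$. Define
\[
w_n=W_2(\rho^\tau_n,\rho_{t_n}),\qquad
b_n=\bigl\|Y_n-Z^n(t_n)-h\dot Z^n(t_n)\bigr\| .
\]

\smallskip\noindent\textbf{Step 1: Consistency.}
For every copy $\tilde Z$, integration by parts gives
\[
\tilde Z(t_n)+h\dot{\tilde Z}(t_n)-\tilde Z(t_{n+1})+h\dot{\tilde Z}(t_{n+1})
=\int_{t_n}^{t_{n+1}}(t-t_n-h)
\bigl(\ddot{\tilde Z}(t)-\ddot{\tilde Z}(t_n+h)\bigr)\,dt .
\]
The norm of this expression is at most
$r:=\frac14[\ddot X]_\alpha\tau^{2+\alpha}$. Apply Lemma~\ref{key} at time
$t_{n+1}$ with $Y=Y_n$, $\xi=X_{n+1}$ and the old copy $Z^n$. The resulting
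quantities $\eps,\delta,a$ satisfy $a\le b_n+r$.

\smallskip\noindent\textbf{Step 2: Change of copy.}
Let $\eps',\delta'$ be the corresponding quantities for the new copy $Z^{n+1}$.
Then $\|\eps'\|=w_{n+1}$ and $b_{n+1}=\|\eps'-\delta'\|$. The last term of
\eqref{mono} vanishes for this copy, so
$2\langle\eps',\delta'\rangle\ge-\kappa w_{n+1}^2$. Hence
\[
b_{n+1}^2\le(1+\kappa)\bigl(w_{n+1}^2+\|\delta'\|^2\bigr).
\]
By \eqref{Lip}, we have
$\|\delta'-\delta\|\le\kappa\|\eps-\eps'\|\le\kappa(\|\eps\|+w_{n+1})$.
Combining this with \eqref{firm},
\[
\max\{w_{n+1},b_{n+1}\}\le\sqrt{1+\kappa}\;
\frac{1+4\kappa+\kappa^2}{1-\kappa}\,a\le e^{6\kappa}(b_n+r).
\]
In the last inequality we used $\sqrt{1+\kappa}\le e^{\kappa/2}$,
$1+4\kappa+\kappa^2\le e^{4\kappa}$ and $(1-\kappa)^{-1}\le e^{4\kappa/3}$.

Iterating gives $w_n\le e^{6\kappa n}(b_0+nr)$ for $n\ge1$. Since
$6\kappa n\le3LT$ and $b_0\le\|X_0-Z(0)\|+h\|G_0+\dot Z(0)\|$, the theorem
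follows. The case $n=0$ is immediate.
\end{proof}

\subsection{Examples satisfying the hypotheses}\label{examples}

\begin{lemma}\label{lipgrad}
Suppose that Assumption~\ref{A1} holds, and that the gradient flow is
$\rho_t=X(t)_\#\rho_0$ with $X\in C^1([0,T];L^2(\R^d;\rho_0))$. Suppose that
$\dot X(t)=-\nabla\psi_t(X(t))$, where each $\nabla\psi_t$ is $L_0$-Lipschitz on
$\R^d$ and $L_0>0$. Then \eqref{H} and \eqref{Lip} hold with
$L=2L_0+2|\lambda|$.
\end{lemma}

\begin{proof}
Condition \eqref{Lip} is clear. Fix $t>0$ and $\xi\sim\nu\in D(\phi)$. Choose a
copy $\tilde Z$ with $\|\xi-\tilde Z(t)\|=W_2(\nu,\rho_t)=:w$. For $s<t$ we have
$W_2(\rho_s,\nu)\le\|\tilde Z(s)-\xi\|$. Integrate \eqref{EVI} over $[s,t]$,
divide by $t-s$, and let $s\uparrow t$. Lower semicontinuity of $\phi$ gives
\[
\phi(\nu)-\phi(\rho_t)\ge
\bigl\langle\nabla\psi_t(\tilde Z(t)),\xi-\tilde Z(t)\bigr\rangle+\tfrac\lambda2w^2 .
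\]
Let $Z$ be any copy. By Taylor's formula, first at $\tilde Z(t)$ and then at
$Z(t)$,
\begin{align*}
\bigl\langle\nabla\psi_t(\tilde Z(t)),\xi-\tilde Z(t)\bigr\rangle
&\ge\int\psi_t\,d(\nu-\rho_t)-\tfrac{L_0}2w^2\\
&\ge\bigl\langle\nabla\psi_t(Z(t)),\xi-Z(t)\bigr\rangle
-\tfrac{L_0}2\bigl(w^2+\|\xi-Z(t)\|^2\bigr).
\end{align*}
Since $w\le\|\xi-Z(t)\|$, this proves \eqref{H}.
\end{proof}

\begin{example}[Smooth lifts]
Suppose, as in \cite{CJ}, that $\nabla\lift$ is $L_0$-Lipschitz on
$L^2(\R^d;\rho_0)$, and let $\rho_0$ be atomless. Every joint law can be
realized on $(\R^d,\rho_0)$. Hence Assumption~\ref{A1} holds with
$\lambda=-L_0$, and \eqref{H} and \eqref{Lip} hold with $L=2L_0$.
\end{example}

\begin{example}[Diffusion on a convex domain]
Let $\mathcal O\subset\R^d$ be smooth, bounded and convex. On measures supported
in $\overline{\mathcal O}$, let $\phi$ be the sum of $\int f(\rho)$ and of smooth
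potential and interaction energies. Here $f(r)=r\log r$, or $f(r)=r^m/(m-1)$
with $m>1$. Suppose that the solution with no-flux boundary conditions is smooth
and positive up to the boundary. Then $\psi_t=f'(\rho_t)+V+W*\rho_t$ has a smooth
extension with compact support in space, and its gradient is tangent to
$\partial\mathcal O$. Lemma~\ref{lipgrad} applies and $X$ is smooth in time. So
Theorem~\ref{T2} holds with $\alpha=1$, and Theorem~\ref{Tp} holds for every $k$.
\end{example}

\begin{example}[A free boundary]
For $\phi(\rho)=\frac1{m-1}\int\rho^m$ with $m>1$, a Barenblatt solution started
at time $t_0>0$ has $X(t,x)=(1+t/t_0)^bx$, where $b=1/(d(m-1)+2)$.
Lemma~\ref{lipgrad} applies with $\psi_t(x)=-b|x|^2/(2(t+t_0))$, and the same
conclusions hold. The function $\psi_t$ only has to give the correct velocity on
the support of $\rho_t$.
\end{example}

\section{\texorpdfstring{$O(\tau)$}{First order} convergence via a discrete EVI}
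\label{first}

We follow the interpolation method of \cite[Chapter~4]{AGS}, as does \cite{CJ}.
The explicit and implicit half steps are estimated separately, in the manner of
\cite{SKL}. The resulting inequality is symmetric in $\phi_n$ and $\phi_{n+1}$,
which makes the energy terms cancel exactly.

\begin{lemma}[Discrete EVI]\label{devi}
Under the hypotheses of Theorem~\ref{T1}, for all $\nu\in D(\phi)$,
\[
(1+\lambda h)W_2^2(\rho^\tau_{n+1},\nu)-(1-\lambda h)W_2^2(\rho^\tau_n,\nu)
+g_{n+1}^2-g_n^2\le\tau\bigl(2\phi(\nu)-\phi_n-\phi_{n+1}\bigr).
\]
\end{lemma}

\begin{proof}
Take $\eta\sim\nu$ as in Definition~\ref{sub} for $(X_n,G_n)$. Then
\[
W_2^2(Y_n,\nu)\le\|X_n-hG_n-\eta\|^2
\le(1-\lambda h)W_2^2(\rho_n^\tau,\nu)+g_n^2+2h\bigl(\phi(\nu)-\phi_n\bigr).
\]
Insert this into \eqref{jko} with $Y=Y_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $d_j(t)=W_2^2(\rho^\tau_j,\rho_t)$ and $w_n^2=d_n(t_n)$. On $[t_n,t_{n+1}]$,
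set $\theta=(t-t_n)/\tau$ and consider the Lipschitz function
$f=(1-\theta)d_n+\theta d_{n+1}$. Almost everywhere,
\[
f'=\frac{d_{n+1}-d_n}\tau+(1-\theta)d_n'+\theta d_{n+1}' .
\]
Estimate the first term by Lemma~\ref{devi} with $\nu=\rho_t$, and the other two
by \eqref{EVI}. The terms containing $\phi(\rho_t)$ cancel, leaving
\[
f'\le\frac{g_n^2-g_{n+1}^2}\tau+(1-2\theta)(\phi_n-\phi_{n+1})
+2|\lambda|\max\{d_n,d_{n+1}\}.
\]
The middle term has integral zero. Therefore
\begin{equation}\label{onestep}
w_{n+1}^2+g_{n+1}^2\le w_n^2+g_n^2
+2|\lambda|\tau\sup_{[t_n,t_{n+1}]}\max\{d_n,d_{n+1}\}.
\end{equation}
For $\lambda=0$, summing \eqref{onestep} proves the estimate.

For $\lambda<0$, fix $N$ and let $S=e^{2|\lambda|t_N}\|G_0\|$. Lemma~\ref{stab}
and $h|\lambda|\le\frac14$ give $\|G_n\|\le S$ for $n\le N$. The speed of
$\rho_t$ on $[0,t_N]$ is also at most $S$. So for $n<N$ the supremum in
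\eqref{onestep} is at most $(w_n+2\tau S)^2\le2w_n^2+8\tau^2S^2$. Consequently
$Q_n=w_n^2+g_n^2+4\tau^2S^2$ satisfies $Q_{n+1}\le(1+4|\lambda|\tau)Q_n$. With
$q=e^{4|\lambda|t_N}$ we obtain
\[
w_N^2\le\bigl(q(\tfrac14+4q)-4q\bigr)\tau^2\|G_0\|^2\le4q^2\tau^2\|G_0\|^2 .
\]

To see that $\frac12$ is optimal, take $d=1$, $\phi(\rho)=\int\max\{x,0\}\,d\rho$
and $\rho_0=\delta_{x_0}$ with $0<x_0<h$. Then $G_0=1$, $X_1=x_0-h$ and $G_1=0$,
while $\rho_\tau=\delta_0$. The error $h-x_0$ tends to $\tau/2$ as
$x_0\downarrow0$.
\end{proof}

\begin{remark}\label{hilbert}
Suppose that $\lift$ is proper, lower semicontinuous and $\lambda$-convex on a
fixed space $L^2(\R^d;\rho_0)$. Then \eqref{EVI}, \eqref{subineq} and
\eqref{jko} hold with the Hilbert distance in place of $W_2$, and the proofs of
Lemma~\ref{stab} and Theorem~\ref{T1} apply unchanged. In that case the same
bounds hold for $\|X_n-X(t_n)\|$.
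\end{remark}

\section{Arbitrary order via deferred correction}\label{higher}

\subsection{The scheme and its error}

For a $C^1$ curve $f$ and a grid $t_j$ of step $\tau$, let
\[
R_j[f]:=f(t_{j+1})-f(t_j)-\tau f'(t_{j+1})
\]
be the defect of the implicit Euler method. Under \eqref{H}, and for
$\tau L\le1$, a copy satisfies the following exact relation: $Z(t_{j+1})$ is a
proximal point of $Z(t_j)+R_j[Z]$ with step $\tau$. Following \cite{Za,FHL}, we
estimate the unknown defect by interpolating an earlier approximation. We place
the interpolation nodes many steps apart. This makes the correction insensitive
to the changes of copy.

\begin{definition}[Corrected JKO scheme on a window]\label{dc}
Fix $k\ge2$, a multiple $M$ of $k-1$, and a window $[s,s+H]$. Put $\tau=H/M$ and
$t_j=s+j\tau$. The \emph{nodes} are the $k$ equally spaced grid points
$s+iH/(k-1)$, $0\le i\le k-1$. Given an input $\xi_0\in\HH$, set
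$\xi_j^0=\xi_0$ for all $j$. For $r=1,\dots,k$, perform the following
\emph{sweep}.
\begin{enumerate}
\item Let $P^{r-1}$ be the $\HH$-valued polynomial of degree at most $k-1$ that
interpolates $(\xi^{r-1}_j)_j$ at the nodes.
\item Set $\xi^r_0=\xi_0$. For $0\le j<M$, let $\xi^r_{j+1}$ be a proximal point
of $\xi_j^r+R_j[P^{r-1}]$ with step $\tau$.
\end{enumerate}
The output is $\xi^k_M$.
\end{definition}

The first sweep is the ordinary JKO scheme, and one window costs $kM$ JKO steps.

\begin{proposition}[Error on one window]\label{window}
There are constants $C$ and $M_0$, depending only on $k$, with the following
property. Suppose that Assumption~\ref{A1} holds, and that \eqref{H} holds on
$(s,s+2H]$ with $L>0$, $L\ge2|\lambda|$ and $LH\le1$. Suppose that $X$ is
$C^{k-1,1}$ on $[s,s+2H]$, with $\|\dot X\|\le B_1$ and $\|X^{(k)}\|\le B_k$. If
$M\ge M_0$, then
\[
W_2(\xi^k_M,\rho_{s+H})\le e^{|\lambda|H+C/\sqrt M}\,W_2(\xi_0,\rho_s)
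+\frac CM\Bigl(B_kH^k+M^{-(k-1)/2}B_1H\Bigr).
\]
\end{proposition}

\begin{proof}
Throughout, $C$ denotes constants that depend only on $k$, and $M_0\ge4$. Put
$E=W_2(\xi_0,\rho_s)$ and $B=B_kH^k$. Fix a copy $\bar Z$ with
$\|\xi_0-\bar Z(s)\|=E$, and define
\[
D_r=\max_{0\le j\le M}\|\xi^r_j-\bar Z(t_j)\| .
\]
Note that $D_0\le E+B_1H$.

\smallskip\noindent\textbf{Step 1: Interpolation estimates.}
Let $f$ be a $C^{k-1,1}$ curve on an interval of length $H$, with
$\|f^{(k)}\|\le2B_k$. Suppose that $\|f\|\le A$ at the $k$ equally spaced nodes
of that interval. Then
\begin{equation}\label{interp}
H\sup\|f'\|+H^2\sup\|f''\|\le C(A+B).
\end{equation}
Indeed, if $P$ is a Taylor polynomial of $f$ of degree $k-1$, then
$H^i\|(f-P)^{(i)}\|\le2B$ for $i\le k$. In particular $\|P\|\le A+2B$ at the
nodes, and the Lagrange interpolation formula bounds the derivatives of $P$.

Since $\|R_j[f]\|\le\frac{\tau^2}2\sup_{[t_j,t_{j+1}]}\|f''\|$, the choice
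$f=P^{r-1}-\bar Z$ gives
\begin{equation}\label{RP}
\|R_j[P^{r-1}-\bar Z]\|\le CM^{-2}(D_{r-1}+B).
\end{equation}
Next, let $Z$ be any copy and take $f=Z-\bar Z$. Testing \eqref{H} for each of
the two copies against the other gives $\langle f',f\rangle\le L\|f\|^2$. Hence
$\|f\|\le e\|f(t_j)\|$ on $[t_j,t_j+H]$. Applying \eqref{interp} on this
interval, we find for $0\le j<M$ that
\begin{equation}\label{RZ}
M^2\|R_j[Z-\bar Z]\|+M\tau\bigl\|\dot Z(t_{j+1})-\dot{\bar Z}(t_{j+1})\bigr\|
\le C\bigl(\|Z(t_j)-\bar Z(t_j)\|+B\bigr).
\end{equation}
This estimate takes the place of \eqref{Lip}.

\smallskip\noindent\textbf{Step 2: The Wasserstein error in one sweep.}
Fix $r\ge1$ and write
\[
\xi_j=\xi^r_j,\qquad w_j=W_2(\xi_j,\rho_{t_j}),\qquad d_j=\|\xi_j-\bar Z(t_j)\| .
\]
Choose a copy $Z^j$ with $Z^j(t_j)$ optimally coupled with $\xi_j$. Since
$w_j\le d_j$,
\begin{equation}\label{near}
\|Z^j(t_j)-\bar Z(t_j)\|\le2d_j\le2D_r .
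\end{equation}
Apply Lemma~\ref{key} at time $t_{j+1}$ with $h=\tau$, $Y=\xi_j+R_j[P^{r-1}]$
and the copy $Z^j$. Call the resulting quantities $a_j$ and $\delta_j$. Because
$Z^j(t_{j+1})-\tau\dot Z^j(t_{j+1})=Z^j(t_j)+R_j[Z^j]$, the bounds \eqref{RP},
\eqref{RZ} and \eqref{near} give
\[
a_j\le w_j+\|R_j[P^{r-1}-\bar Z]\|+\|R_j[Z^j-\bar Z]\|\le w_j+\frac FM,
\]
where
\begin{equation}\label{F}
F:=\frac{C_0}M\bigl(D_{r-1}+D_r+B\bigr)
\end{equation}
and $C_0$ depends only on $k$. Here $\kappa=\tau L\le1/M$. So \eqref{sharp}
gives
\[
w_{j+1}^2+\tfrac14\|\delta_j\|^2\le\gamma^2(w_j+F/M)^2,
\qquad\gamma:=e^{|\lambda|\tau+2/M^2}.
\]
Therefore $\Sigma_j:=(w_j^2+\frac14\sum_{i<j}\|\delta_i\|^2)^{1/2}$ satisfies
$\Sigma_{j+1}\le\gamma(\Sigma_j+F/M)$. Since $\Sigma_0=E$, we conclude that
\begin{equation}\label{Sigma}
\Bigl(w_M^2+\frac14\sum_{j<M}\|\delta_j\|^2\Bigr)^{1/2}
\le e^{|\lambda|H+2/M}(E+F).
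\end{equation}
The exponential factor is at most $e$, because $|\lambda|H\le\frac12$.

\smallskip\noindent\textbf{Step 3: The distance to the fixed copy.}
By the definitions of $\delta_j$ and $R_j$,
\begin{align*}
\xi_{j+1}&=\xi_j+R_j[P^{r-1}]+\tau\dot Z^j(t_{j+1})-\delta_j,\\
\bar Z(t_{j+1})&=\bar Z(t_j)+R_j[\bar Z]+\tau\dot{\bar Z}(t_{j+1}).
\end{align*}
Subtracting, and using \eqref{RP}, \eqref{RZ} and \eqref{near}, we get
\[
d_{j+1}\le\Bigl(1+\frac CM\Bigr)d_j+\|\delta_j\|+\frac{F+CB}M .
\]
The discrete Gr\"onwall inequality, Cauchy--Schwarz and \eqref{Sigma} now give
\[
D_r\le C\Bigl(E+F+B+\sum_{j<M}\|\delta_j\|\Bigr)\le C\sqrt M\,(E+F)+CB .
\]
By \eqref{F}, the right side contains $D_r$ with a coefficient $CM^{-1/2}$,
which can be absorbed if $M_0$ is large. Thus
\[
D_r\le C\bigl(\sqrt M\,E+B\bigr)+CM^{-1/2}D_{r-1}.
\]

\smallskip\noindent\textbf{Step 4: The last sweep.}
By induction, $D_r\le C(\sqrt M\,E+B+M^{-r/2}B_1H)$ for $0\le r\le k$. For $r=k$
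it follows that
\[
F\le CM^{-1/2}E+CM^{-1}\bigl(B+M^{-(k-1)/2}B_1H\bigr).
\]
Inserting this into \eqref{Sigma} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tp}]
We have $H=T/J$ and $M=(k-1)J^2$. Each window adds an error of at most
$C(B_1T+B_kT^k)J^{-k-2}$. The product of all $J$ amplification factors is at
most $e^{|\lambda|T+C}$. Summing over the windows and using $N=k(k-1)J^3$ gives
the result.
\end{proof}

\subsection{Fokker--Planck equations with arbitrary initial data}

Let $\phi$ be as in Corollary~\ref{FP}. It satisfies Assumption~\ref{A1} with
$\lambda=-\|\nabla^2V\|_\infty-\|\nabla^2W\|_\infty$. Equation \eqref{pde} reads
\begin{equation}\label{fp}
\partial_t\rho=\Delta\rho+\nabla\cdot(\rho\nabla U_t),\qquad U_t:=V+W*\rho_t .
\end{equation}
Its solution is the law of the McKean--Vlasov diffusion with drift $-\nabla U_t$
and initial law $\rho_0$. In particular,
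\begin{equation}\label{layer}
W_2(\rho_0,\rho_t)\le\sqrt{2dt}+t\|\nabla U\|_\infty .
\end{equation}
For $s_0>0$, let $X$ be the flow of $v=-\nabla\log\rho-\nabla U$ starting at
time $s_0$. We take $\rho_{s_0}$ as the reference measure. For the heat
equation, the Hessian bound below is Hamilton's matrix Harnack inequality
\cite{Ha}.

\begin{lemma}\label{reg}
For $s_0\le t\le3T$, the flow $X$ is well defined and $X(t)_\#\rho_{s_0}=\rho_t$.
Moreover $\nabla^2\log\rho_t\ge-C/t$, condition \eqref{H} holds at time $t$ with
$L=C/t$, and
\[
\|X^{(k)}(t)\|\le C_k\,t^{1/2-k}\qquad\text{for all }k\ge1 .
\]
The constants do not depend on $\rho_0$ or $s_0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: The transition density.}
By \eqref{fp},
\[
\partial_tU_t(x)=\int\bigl[\Delta W(x-y)+\nabla W(x-y)\cdot\nabla U_t(y)\bigr]\,d\rho_t(y).
\]
Differentiating repeatedly and using \eqref{fp} each time, we see that all
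space-time derivatives of $U$ of positive order are bounded, independently of
$\rho_0$. Hence
$Q=\frac14|\nabla U|^2-\frac12\Delta U-\frac12\partial_tU$ is bounded, together
with all its derivatives.

Let $\Gamma_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/4t}$. By Girsanov's theorem and It\^o's
formula, $\rho_t(x)=\int p_t(x,y)\,d\rho_0(y)$, where
$p_t(x,y)=\Gamma_t(x-y)e^{A_t(x,y)}$ and
\[
A_t(x,y)=\frac{U_0(y)-U_t(x)}2
+\log\EE\exp\Bigl(-\int_0^tQ_s\bigl(y+\tfrac st(x-y)+\beta_s\bigr)\,ds\Bigr).
\]
Here $\beta$ is $\sqrt2$ times a Brownian bridge from $0$ to $0$ on $[0,t]$. For
$t\le3T$, the last integral and all its $x$-derivatives are bounded. Thus
$|A_t|\le C(1+|x-y|)$, and $|\partial_x^\alpha A_t|\le C_\alpha$ for
$|\alpha|\ge1$.

\smallskip\noindent\textbf{Step 2: Semiconvexity.}
Step 1 gives $\nabla_x^2\log p_t\ge-C/t$. An integral of log-convex functions is
log-convex, so $\nabla^2\log\rho_t\ge-C/t$. The smooth field $v$ is therefore
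one-sided Lipschitz, and its flow exists forward in time. The flow transports
$\rho_{s_0}$ to $\rho_t$ by \cite[Proposition~8.1.8]{AGS}; the required
integrability of $v$ is contained in \eqref{moments} below.

The density $\rho_t$ is bounded and has finite second moment, so its entropy is
finite. Let $\xi\sim\nu\in D(\phi)$ and write $Z=Z(t)$ for a copy at time $t$.
Nonnegativity of the relative entropy and the Hessian bound give
\[
\int\nu\log\nu\ge\EE\log\rho_t(\xi)
\ge\int\rho_t\log\rho_t+\langle\nabla\log\rho_t(Z),\xi-Z\rangle
-\frac C{2t}\|\xi-Z\|^2 .
\]
By Taylor's formula, the potential and interaction energies satisfy the same
inequality, with $\nabla U_t$ in place of $\nabla\log\rho_t$ and $|\lambda|$ in
place of $C/t$. Adding the two proves \eqref{H}, after increasing $C$.

\smallskip\noindent\textbf{Step 3: Time derivatives.}
Step 1 also gives
$|\partial_x^\alpha p_t|\le Ct^{-|\alpha|/2}(1+|x-y|/\sqrt t)^{|\alpha|}p_t$ and
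$p_t\le Ce^{C|x-y|}\Gamma_t(x-y)$. By Jensen's inequality, for every $q\ge1$,
\begin{equation}\label{moments}
\int\Bigl|\frac{\partial^\alpha\rho_t}{\rho_t}\Bigr|^q\,d\rho_t
\le\iint\Bigl|\frac{\partial_x^\alpha p_t}{p_t}\Bigr|^qp_t\,dx\,d\rho_0(y)
\le C_{\alpha,q}\,t^{-q|\alpha|/2}.
\end{equation}
Let $\mathcal A_j$ consist of the finite sums of products
$b\prod_i(\partial^{\alpha_i}\rho/\rho)$, where $\sum_i|\alpha_i|\le j$ and $b$
is a polynomial in the derivatives of $U$ of positive order. A spatial
derivative maps $\mathcal A_j$ into $\mathcal A_{j+1}$. By \eqref{fp}, a time
derivative maps $\mathcal A_j$ into $\mathcal A_{j+2}$. The components of $v$
lie in $\mathcal A_1$, so those of $(\partial_t+v\cdot\nabla)^{k-1}v$ lie in
$\mathcal A_{2k-1}$. This field, evaluated at $(t,X(t))$, is $X^{(k)}(t)$.
H\"older's inequality and \eqref{moments} give the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{FP}]
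Let $k=6p-2$. For a large integer $J$, set
\[
s_i=T(1+1/J)^{i-J^2}\quad(0\le i\le J^2),\qquad M=(k-1)J^4 .
\]
Apply Definition~\ref{dc} on the successive windows $[s_i,s_{i+1}]$, using a
random variable with law $\rho_0$ as the input at time $s_0$. This takes
$k(k-1)J^6$ JKO steps. Since $s_0\le2^{-J}T$, the initial error is at most
$C2^{-J/2}$ by \eqref{layer}.

The $i$th window has length $H=s_i/J$. By Lemma~\ref{reg},
Proposition~\ref{window} applies with
\[
L=C/s_i,\qquad B_1=Cs_i^{-1/2},\qquad B_k=Cs_i^{1/2-k},
\]
because $LH=C/J\le1$ for large $J$. Each window adds an error of at most
$CJ^{-k-4}$. The product of all amplification factors is at most
$\exp(|\lambda|T+CJ^2/\sqrt M)\le C$. The final error is therefore at most
$C(2^{-J/2}+J^{-k-2})\le CJ^{-6p}$. Taking the largest $J$ with
$k(k-1)J^6\le N$ completes the proof.
\end{proof}

\end{document}
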